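\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newcommand{\CQFD}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\step}[1]{\medskip{\bf #1.}}
\newcommand{\ind}{\mathbf{1}}
\def\pp{\mathbb{P}}
\def\ee{\mathbb{E}}
\def\cN{\mathcal{N}}

\title{Tracy--Widom fluctuations for Markov random words\\
over large alphabets, in almost every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the longest increasing subsequence of a word of length $n$ produced by a Markov chain on $m$ letters, as $n$ and $m$ grow together. For fixed $m$, the limit is a functional of correlated Brownian motions, which in general is not a GUE eigenvalue. We show that the Tracy--Widom law nevertheless appears as $m\to+\infty$, for all but a vanishing proportion of the orders on the alphabet. The main hypothesis is a square-summability condition on the Green function, and it allows correlations of order one. It holds for lazy random walks on Cayley expanders, on hypercubes and on tori of dimension at least four.\\
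{\bf AMS Subject Classification.} Primary: 60F05. Secondary: 60B20, 60J10, 60K35.
\end{abstract}

\section{Introduction and results}

Let $X_1,\dots,X_n$ be a stationary Markov chain on an alphabet of size $m$, with an irreducible, aperiodic and doubly stochastic transition matrix $P$. Once an order $\pi=(\pi_1<\dots<\pi_m)$ is put on the letters, the RSK correspondence turns this word into a Young diagram. Its first row has the length $V_1^\pi(n,m)$ of the longest weakly increasing subsequence.

For independent uniform letters and fixed $m$, the limit of $V_1^\pi(n,m)$ is the top eigenvalue of a traceless GUE matrix \cite{TW01,J,K}. Breton and Houdr\'e \cite{BH} let $m$ grow with $n$. They obtain in particular, for $m\to+\infty$ with $m=o(n^{3/10}(\log n)^{-3/5})$,
\begin{equation}\label{eq:iid}
\frac{V_1^\pi(n,m)-n/m-2\sqrt n}{n^{1/2}m^{-2/3}}\Rightarrow F_{TW},
\end{equation}
where $F_{TW}$ is the GUE Tracy--Widom distribution (see also \cite{J}). We ask whether \eqref{eq:iid} survives when the letters are dependent.

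Let $\Pi$ be the matrix with all entries $1/m$, and set
$$
Z=\sum_{s\ge0}(P^s-\Pi),\qquad \Sigma=Z+Z^t-(I-\Pi).
$$
We assume that $\Sigma$ has a constant diagonal $\sigma^2>0$. The diagonal is constant whenever the symmetries of $P$ act transitively, for instance for a random walk on a group. Then $R=\Sigma/\sigma^2$ is a correlation matrix whose rows sum to zero. Let $(B_1,\dots,B_m)$ be a Brownian motion with covariances $r_{ij}=R(\pi_i,\pi_j)$, and let
\begin{equation}\label{eq:L}
L(R,\pi)=\max_{0=t_0\le t_1\le\dots\le t_m=m}\ \sum_{j=1}^m\big(B_j(t_j)-B_j(t_{j-1})\big).
\end{equation}
For fixed $m$, $(V_1^\pi-n/m)/\sqrt n\Rightarrow\sigma L(R,\pi)/m$ by Houdr\'e and Litherland \cite{HL}. The variable $L(I)$, built from independent motions, is $\sqrt m$ times a top GUE eigenvalue \cite{Ba,GTW}, so that $(L(I)-2m)/m^{1/3}\Rightarrow F_{TW}$ \cite{TW94}.

Kuperberg \cite{K} conjectured that cyclic chains have the same limiting shape as independent letters. This holds for $m\le3$ but fails in general \cite{HL}. We show that, for the first row, the prediction becomes correct again for large alphabets and typical orders.

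Let $\kappa$ be the largest number such that $R\ge\kappa(I-\Pi)$. We assume $\kappa>0$ and define
$$
\Xi=\frac1\kappa\,\max_x\sum_yR(x,y)^2 .
$$
Taking traces gives $\kappa\le2$, so $\Xi\ge1/2$. Let $t_{mix}$ be the total variation mixing time of $P$ at level $1/4$. Below, $m$ and $P$ depend on $n$.

\begin{theo}\label{theo:main}
There is an absolute constant $C_0$ with the following property. Let $m\to+\infty$ as $n\to+\infty$, with
\begin{equation}\label{eq:hyp}
\Xi\le m^{1/3}(\log m)^{-C_0}\qquad\mbox{and}\qquad m^3t_{mix}^2/\sigma=o\big(n^{1/2}(\log n)^{-5}\big).
\end{equation}
Then there are sets of orders, of proportion tending to one among all $m!$ orders, such that uniformly over $\pi$ in these sets,
$$
\frac{V_1^\pi(n,m)-n/m-2\sigma\sqrt n}{\sigma\,n^{1/2}m^{-2/3}}\Rightarrow F_{TW}.
$$
\end{theo}

In this statement the order is fixed and only the word is random. The exceptional orders cannot be dispensed with (see Section \ref{sec:remarks}).

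For the lazy simple random walk on a Cayley graph, let $\mu_i=(1+\lambda_i)/(1-\lambda_i)\ge1$, where $\lambda_2\ge\dots\ge\lambda_m$ are the nontrivial eigenvalues of $P$. Then
$$
\sigma^2=\frac1m\sum_i\mu_i\ge\frac12,\qquad \Xi\le\frac{\sum_i\mu_i^2}{\sum_i\mu_i}\le\frac2{1-\lambda_2},\qquad t_{mix}=O\Big(\frac{\log m}{1-\lambda_2}\Big).
$$
On the $d$-dimensional discrete torus, $t_{mix}=O(m^{2/d})$, and $\sum\mu_i^2/\sum\mu_i$ is of order $1$ for $d\ge5$, of order $\log m$ for $d=4$ and of order $m^{1/3}$ for $d=3$. Hence:

\begin{corol}
Let $m\to+\infty$ with $m\le n^{1/9}$. The conclusion of Theorem \ref{theo:main} holds for the lazy simple random walk on tori of fixed dimension $d\ge4$, and on any Cayley graphs whose spectral gap is at least $m^{-1/3+\delta}$ for some fixed $\delta>0$.
\end{corol}

On such a torus, the correlation between neighbouring letters stays bounded away from zero. Thus \eqref{eq:L} is not pathwise close to the solvable model. Theorem \ref{theo:main} rests on the following universality result for Brownian last passage percolation with correlated lines.

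\begin{theo}\label{theo:gauss}
Let $R$ be an $m\times m$ correlation matrix with zero row sums and $\Xi\le m^{1/3}$. Let $|F|,|F'|,|F''|\le1$, let $f(x)=F((x-2m)/m^{1/3})$, and set
$$
G(\pi)=\ee\big[f(L(R,\pi))\big]-\ee\big[f(L(I))\big].
$$
Then, for an absolute constant $C$,
$$
\frac1{m!}\sum_\pi G(\pi)^2\le C(\log m)^C\big(\Xi/m^{1/3}\big)^{1/2}.
$$
\end{theo}

We now compare these results with earlier work and outline the proof.

The universality theorems \cite{BM,BS,Su} concern independent weights, which they replace by independent Brownian motions. In \cite{BH} the motions are dependent, but they become independent after adding a common motion. For Markov words, \cite{CG} treats two letters and \cite{HL} a fixed alphabet. Houdr\'e and Kidonakis \cite{HK} give random matrix representations under isotropy conditions on the covariance. Directed landscape limits for planar percolation models have very recently been announced by Armstrong and by Bou-Rabee, Yang and Zhang (see the account in \cite{R}). As far as we know, these concern independent weights, and no earlier Tracy--Widom theorem covers \eqref{eq:L} with non-isotropic correlations of order one.

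We switch the correlations on one unit of time after another, always keeping independent lines in the future. This is the Lindeberg--Trotter scheme, used for growth models in \cite{QS}. The future is then described by GUE minors. Whatever the past may be, this forces only polylogarithmically many lines to compete at a given time. The argument follows the Gibbs resampling ideas of \cite{CH,CHH}. We also use Newman's straightness argument \cite{N} and the comparison with stationary models of \cite{CP}. Each step then has an expansion in the correlations. Its linear term is too large to be bounded in absolute value, and the main point is that it cancels when the order is random.

Section \ref{sec:gauss} proves Theorem \ref{theo:gauss} and Section \ref{sec:words} deduces Theorem \ref{theo:main}. Section \ref{sec:remarks} discusses the hypotheses.

\section{Proof of Theorem \ref{theo:gauss}}\label{sec:gauss}

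\step{Conventions and tools}
In this section $\pi$ is uniformly random, $m$ is large, and
$$
\ell=\lceil\log m\rceil,\qquad\rho=\ell^{20},\qquad g=\ell^{12}.
$$
We write $a\lesssim b$ for $a\le C\ell^Cb$ with $C$ absolute. An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(m^{-p})$ for every $p$, uniformly in all parameters. The variables we integrate have polynomially bounded second moments, so these complements contribute $O(m^{-10})$. Errors $O(m^{-10})$ are summed at most $m^4$ times, and we omit them. A standard Brownian motion satisfies w.o.p.
\begin{equation}\label{eq:mod}
|B(x)-B(x')|\le\ell\,(|x-x'|+m^{-100})^{1/2},\qquad x,x'\in[0,m].
\end{equation}

An {\it environment} is a family of $m$ continuous functions on $[0,m]$, called lines. A {\it path} is a nondecreasing step function $\gamma$ from a time interval to $\{1,\dots,m\}$. Its weight is the sum over $j$ of the increment of line $j$ over $\gamma^{-1}(j)$. Let $D_{a,b}(x,x')$ be the maximal weight of a path on $[x,x']$ with values in $[a,b]$. The {\it gap} of a path on $[0,m]$ is $D_{1,m}(0,m)$ minus its weight. For such a path we set $\gamma(0)=1$ and $\gamma(m)=m$.

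We use three known facts about independent standard lines.
\begin{itemize}
\item[(F1)] \cite{Ba} The sequence $(D_{1,k}(0,1))_k$ has the law of the top eigenvalues of the nested $k\times k$ minors of a GUE matrix. Given the spectrum of the matrix, the eigenvalues of its minors are uniform on the polytope of interlacing arrays.
\item[(F2)] \cite{LR} $\pp\big(|D_{1,k}(0,\tau)-2\sqrt{k\tau}|\ge x\sqrt\tau\,k^{-1/6}\big)\le Ce^{-cx^{3/2}}$ for all $x>0$. (For $x\ge k^{2/3}$, combine \cite{LR} with Gaussian concentration.)
\item[(F3)] \cite{OY} Let $B_0$ be a further Brownian motion and let $e_1,e_2,\dots$ be exponential with rate $\lambda$, all independent. Fix $N>0$ and put $Y_k=\max(Y_k',Y_k'')$, where
$$
Y_k'=\max_{0\le s\le N}\big[B_0(s)+\lambda s+D_{1,k}(s,N)\big],\qquad
Y_k''=\max_{1\le l\le k}\big[e_1+\dots+e_l+D_{l,k}(0,N)\big].
$$
Then the differences $Y_{k+1}-Y_k$ are independent and exponential with rate $\lambda$.
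\end{itemize}

\step{Interpolation}
Write $R(x,y)=\langle v_x,v_y\rangle$ with unit vectors $v_x\in\mathbb R^m$, and $B_j=\langle v_{\pi_j},W\rangle$ with $W$ a standard Brownian motion in $\mathbb R^m$. For an integer $0\le t\le m$, the environment $\omega^t$ has the increments of $(B_j)$ on $[0,t]$ and independent standard lines on $[t,m]$. Let $L^t$ be its maximal weight. Then
\begin{equation}\label{eq:tele}
G(\pi)=\sum_{t=0}^{m-1}\delta_t(\pi),\qquad\delta_t(\pi)=\ee\big[f(L^{t+1})-f(L^t)\,\big|\,\pi\big].
\end{equation}
An environment is {\it $t$-admissible} if, in law and jointly with $\pi$, it is obtained from $\omega^t$ by replacing at most one fixed line on $[0,t]$ by another Brownian motion, independent of the increments after $t$.

\step{Regular paths}
Call a path on $[0,m]$ {\it regular} if, for all $x\le x'$,
\begin{equation}\label{eq:reg}
\tfrac12\big(\gamma(x')-\gamma(x)\big)-2\rho\ \le\ x'-x\ \le\ 2\big(\gamma(x')-\gamma(x)\big)+8\rho .
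\end{equation}

\begin{lemme}\label{lem:reg}
In a $t$-admissible environment, w.o.p.\ every path with gap at most $\rho^{2/3}$ is regular.
\end{lemme}

\pf Halve $\{1,\dots,m\}$ repeatedly, as evenly as possible, until the pieces have size in $[\rho,2\rho)$. This gives a binary tree of intervals, of depth at most $2\ell$.

Call a pair $i\neq j$ bad if $|r_{ij}|>m^{-1/10}$. Each letter has at most $2\Xi m^{1/5}\le2m^{8/15}$ bad partners. So a given leaf contains $\ell$ disjoint bad pairs with probability at most $(C\rho^2m^{-7/15})^\ell$. Hence, w.o.p., deleting at most $2\ell+1$ lines from each leaf removes its bad pairs and the replaced line.

On the remaining lines, the variance of the difference of two path weights is within a factor $1\pm m^{-1/10}$ of its value for independent lines. The Sudakov--Fernique inequality and (F2) then give the mean of the maximal weight. Gaussian concentration bounds its deviation over a time $\tau$ by $\ell\sqrt\tau$. By \eqref{eq:mod}, restoring a line changes the maximal weight by at most $2\ell(\tau+m^{-100})^{1/2}$. A union bound over a fine grid of times now shows the following. W.o.p., for each leaf, of size $k$, and each time interval, of length $\tau$, the maximal weight $D$ satisfies
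\begin{equation}\label{eq:lln}
|D-2\sqrt{k\tau}|\le\rho^{-1/3}\sqrt{k\tau}+k/m.
\end{equation}
This extends to all nodes of the tree. For the upper bound use Cauchy--Schwarz over the leaves, and for the lower bound share the time in proportion to their sizes.

Let $\gamma$ have gap at most $\rho^{2/3}$. Suppose it spends a time $\tau\ge k/2$ in a node of size $k$, and times $q_1\tau,q_2\tau$ in the children, of sizes $p_1k,p_2k$. The part of $\gamma$ in the node is within $\rho^{2/3}$ of optimal on its own time interval. So \eqref{eq:lln} gives
$$
\sqrt{p_1q_1}+\sqrt{p_2q_2}\ge1-C\rho^{-1/3},\qquad\mbox{whence}\qquad|q_i/p_i-1|\le C\rho^{-1/6}.
$$
At the root $\tau=k$, and $\ell\rho^{-1/6}\to0$. By induction, the time spent in each leaf is between half and twice its size. This implies \eqref{eq:reg}.\CQFD

A regular path spends at most $8\rho$ on each line and climbs by at most $5\rho$ in a unit of time. Thus, under \eqref{eq:mod},
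\begin{equation}\label{eq:change}
\mbox{changing one line, or one unit time interval, changes its weight by at most }C\ell\sqrt\rho\le g/4.
\end{equation}
In particular $\ee|\delta_t|\lesssim m^{-1/3}$, which will suffice for the last $m^{1/6}$ steps.

Until the final bound, fix $t$ with $N:=m-t-1\ge m^{1/6}$, and let $m_0=m-\lceil N/4\rceil$. For $a\le m_0$ put
$$
\varphi_a=D_{1,a}(0,t),\qquad\psi_a=D_{a,m}(t+1,m),\qquad
\cN_x=\big\{a\le m_0:\ \varphi_a+\psi_a\ge\max(\varphi+\psi)-x\big\}.
$$
The vector $\varphi$ is nondecreasing and $\psi$ is nonincreasing. A {\it geodesic to $a$} is a path attaining $\varphi_a$, chosen by a fixed rule.

Lemma \ref{lem:reg} has three consequences, which hold w.o.p.\ in $t$-admissible environments.
\begin{itemize}
\item[(R1)] During $[t,t+1]$, a regular path only visits lines $a$ with $N/3\le m-a+1\le3N$.
\item[(R2)] For $a\in\cN_{5g}$, the geodesic to $a$ extends to a regular path equal to $a$ on $[t,t+1]$. Indeed, by \eqref{eq:change}, the optimal such extension has gap at most $6g\le\rho^{2/3}$.
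\item[(R3)] If two environments differ only before time $t$, in one line or in one unit interval, then $\cN_x\subset\cN'_{x+g}$ for $x\le5g$. This follows from (R2) and \eqref{eq:change}.
\end{itemize}

\step{Near maximizers}
The next lemma is where solvability of the future is used.

\begin{lemme}\label{lem:near}
In a $t$-admissible environment, $|\cN_{5g}|\le\ell^{45}$ w.o.p., and
$$
\pp(\mathrm{diam}\,\cN_{5g}\ge T)\lesssim T^{-1/2},\qquad1\le T\le N^{2/3}.
$$
\end{lemme}

\pf Reverse time and the order of the lines. Then $y_k=\psi_{m-k+1}$ becomes $D_{1,k}(0,N)$ for independent lines, independent of $\varphi$. We add lines so that $y_k$ is defined for all $k\le5m$.

We first show that the following event $\mathcal M$ holds w.o.p.:
\begin{equation}\label{eq:M}
\big|y_{k+T}-y_k-T\sqrt{N/k}\big|\le\ell^3\sqrt T\qquad\mbox{for all }k\in[N/4,4N],\ T\le N^{2/3}.
\end{equation}
Apply (F3) with $\lambda=(1\pm\theta)\sqrt{k/N}$ and $\theta=\ell^2N^{-1/3}$, and let $K\in\{k,k+T\}$. By (F2), w.o.p.\ the brackets defining $Y_K'$ and $Y_K''$ equal
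$$
\lambda s+2\sqrt{K(N-s)}\qquad\mbox{and}\qquad l/\lambda+2\sqrt{(K-l+1)N},
$$
up to errors $C\ell(\sqrt s+N^{1/3})$ and $C\ell(\sqrt l+N^{1/3})$. For the plus sign, this gives
$$
Y_K''-2\sqrt{KN}\le\max_l\big(C\ell\sqrt l-c\theta l\big)+C\ell N^{1/3}\le C\ell N^{1/3},
$$
while $s=\theta N$ gives $Y_K'-2\sqrt{KN}\ge c\ell^4N^{1/3}$. So $Y_K=Y_K'$. For the minus sign, the same computation with $l=\lceil\theta K\rceil$ gives $Y_K=Y_K''$.

In the first case, the optimal paths for $Y_{k+T}'$ and $y_k$ cross. Exchanging their ends gives $Y_{k+T}-Y_k\le y_{k+T}-y_k$. In the second case, those for $Y_k''$ and $y_{k+T}$ cross, which gives the reverse inequality. Since $\theta T\le\ell^2\sqrt T$, (F3) yields \eqref{eq:M}.

Now condition on $\varphi$ and use (F1) with a matrix of size $5m$. Given its spectrum and all the non-top eigenvalues of its minors, $(y_k)$ is uniform among nondecreasing sequences with a fixed last term and fixed lower bounds.

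Let $\ell^{40}\le T\le N^{2/3}$, and cut the indices into cells $(pT,(p+1)T]$. Take a cell meeting $[N/3,3N]$. Let $S_-$ and $S_+$ be the sums of the increments $y_k-y_{k-1}$ over the previous and the next cell. To {\it raise the cell by $h$}, multiply these increments by $1+h/S_-$ and $1-h/S_+$ respectively. This adds $h$ to $y$ on the cell, an amount in $[0,h]$ on its two neighbours, and nothing elsewhere. The map is injective and respects the lower bounds. On $\mathcal M$ we have $S_\pm\ge T/3$ and $|S_+-S_-|\le3\ell^3\sqrt T$. So, for $h\le\sqrt T/\ell^4$, its Jacobian is
$$
(1+h/S_-)^{T-1}(1-h/S_+)^{T-1}\ge1/2.
$$
Thus the image of an event contained in $\mathcal M$ has at least half of its probability.

We regard $\cN_{5g}$ as a set of indices $k$. By (R1) and (R2), it lies w.o.p.\ in $[N/3,3N]$.

For the first claim, take $T=\ell^{40}$ and fix a residue class of cells modulo $3$. For a set $J$ of $\ell$ cells in this class, consider the event that $\mathcal M$ holds and each of them meets $\cN_{5g}$. Raise all of them by $15g$. Afterwards, $J$ is exactly the set of cells of the class that meet $\cN_{5g}$. So the images for different $J$ are disjoint. If $M$ is the number of cells of the class meeting $\cN_{5g}\cap[N/3,3N]$, we obtain $\ee[\binom M\ell\ind_{\mathcal M}]\le2^\ell$. Hence $\pp(M\ge2\ell^2,\mathcal M)\le\ell^{-\ell}$, and the claim follows.

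For the second claim, let $\mathcal E_p$ be the event that $\mathcal M$ holds, the first maximizer is in cell $p$, and $\cN_{5g}$ is not contained in cells $p-1,p,p+1$. Raise cell $p$ by a multiple $h\le\sqrt T/\ell^4$ of $10g$. The first maximizer does not move, and its lead over the indices outside the three cells now lies in $[h,h+5g]$. So the images for different $(p,h)$ are disjoint, and $\sum_p\pp(\mathcal E_p)\le Cg\ell^4/\sqrt T$. This bounds the probability that the diameter is at least $3T$. For smaller $T$ the claim is trivial.\CQFD

\step{One step}
Let now $\varphi$ be any nondecreasing and $\psi$ any nonincreasing vector in $\mathbb R^{m_0}$. Given lines $\beta$ on $[0,1]$, write $\beta(\gamma)$ for the weight of $\gamma$, and set
$$
\Lambda(\beta)=\max\big\{\varphi_{\gamma(0+)}+\beta(\gamma)+\psi_{\gamma(1-)}:\ \gamma(1-)-\gamma(0+)\le5\rho\big\}.
$$
A path is described by its times $t_j=\mathrm{Leb}\{\gamma\le j\}$. In these coordinates we maximize an upper semicontinuous function on a compact set. Let $\gamma^*=(t_j^*)$ be the lexicographically first maximizer. For independent standard lines $\beta$ and $i\ne j$, define
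$$
\Psi_{ij}(\varphi,\psi)=\ee\Big[f'(\Lambda(\beta))\,\big(\beta_i(t_j^*)-\beta_i(t_{j-1}^*)\big)\Big].
$$

\begin{lemme}\label{lem:step}
Let $A\supset\cN_g(\varphi,\psi)$ with $|A|\le\ell^{50}$.
\begin{itemize}
\item[(i)] $|\Psi_{ij}|\lesssim m^{-1/3}\ind_{\{i,j\in\cN_g\}}$.
\item[(ii)] If $\varphi'$ is nondecreasing and $A\supset\cN_g(\varphi',\psi)$, then
$$|\Psi_{ij}(\varphi,\psi)-\Psi_{ij}(\varphi',\psi)|\lesssim m^{-1/3}\max_A|\varphi-\varphi'|.$$
\item[(iii)] If the standard lines $\beta^r$ have correlations $r_{ij}$, then
$$
\Big|\ee f(\Lambda(\beta^r))-\ee f(\Lambda(\beta))-\frac12\sum_{i\ne j}r_{ij}\Psi_{ij}\Big|\lesssim m^{-1/3}\sum_{i\ne j\in A}r_{ij}^2.
$$
\end{itemize}
\end{lemme}

\pf Under \eqref{eq:mod}, all the paths considered have $|\beta(\gamma)|\le g/2$. By the monotonicity of $\varphi$ and $\psi$, every maximizer then takes its values in $\cN_g$. So we may restrict the paths to $\cN_g$. The increment in $\Psi_{ij}$ then vanishes if $j\notin\cN_g$, and is conditionally centered if $i\notin\cN_g$. This proves (i). For the other two parts we restrict the paths to $A$.

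We need a stability estimate. Let $\mathcal T(x,s)$ be the event that two paths within $x$ of the maximum have $\max_j|t_j-t_j'|\ge s$. We claim that
\begin{equation}\label{eq:stab}
\pp(\mathcal T(x,s))\lesssim x/\sqrt s,\qquad m^{-100}\le s\le1.
\end{equation}
Fix $j\in A$ with $q\ge1$ elements of $A$ above it. The average of these $q$ lines is $-w/\sqrt q$, with $w$ a standard Brownian motion. Condition on the orthogonal components of $\beta$. Then $w$ contributes $(w(t_j)-w(1))/\sqrt q$ to each weight. So it is enough to treat $h+w$ on $[0,1]$, for a fixed upper semicontinuous $h$, and to bound the probability that its points within $x$ of the maximum have diameter at least $s$.

Cut $[0,1]$ into intervals $J$ with lengths in $[s/8,s/4]$. Let $\chi$ be piecewise linear, equal to $1$ on $J$ and to $0$ beyond the two neighbours of $J$. Write $w=w'+\zeta(\chi-\chi(0))/\|\chi'\|_2$, with $\zeta$ standard normal and independent of $w'$. Given $w'$, the event $\mathcal E_J$ that the first maximizer is in $J$ is a half-line $\{\zeta\ge\zeta_0\}$, up to its endpoint. If moreover a point beyond the neighbours is within $x$ of the maximum, then $\zeta\le\zeta_0+x\|\chi'\|_2$. The Gaussian hazard rate is $O(\ell)$ below $2\ell$, and $\zeta\le\ell$ w.o.p. So this event has probability at most $C\ell xs^{-1/2}\pp(\mathcal E_J)$, up to an error smaller than any power of $m$. Summing over $J$ and $j$ gives \eqref{eq:stab}.

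In the sums below, $s$ is dyadic in $[m^{-100},1]$. For (ii), let $a=\max_A|\varphi-\varphi'|$. The new maximizer is within $2a$ of the old maximum. By \eqref{eq:mod} and \eqref{eq:stab}, the increment of $\beta_i$ changes in mean by
$$\lesssim\sum_s\sqrt s\;\pp(\mathcal T(2a,s))\lesssim a.$$
Also $f'(\Lambda)$ changes by at most $m^{-2/3}a$. This proves (ii).

For (iii), let $I+E$ be the correlation matrix on $A$, and let $e$ be the Hilbert--Schmidt norm of $E$. Take $\beta^r=(I+E)^{1/2}\beta=:\beta+\xi$. In that norm, $(I+E)^{1/2}$ is within $e$ of $I$ and within $e^2$ of $I+E/2$. By \eqref{eq:mod}, there is $K\lesssim1$ such that $|\xi(\gamma)-\xi(\gamma^*)|\le Ke\sqrt s$ whenever $\max_j|t_j-t_j^*|\le2s$. Therefore
$$
0\le\Lambda(\beta+\xi)-\Lambda(\beta)-\xi(\gamma^*)\le\sum_sKe\sqrt s\ \ind_{\mathcal T(Ke\sqrt s,\,s)},
$$
and the right-hand side has mean $\lesssim e^2$ by \eqref{eq:stab}. Moreover $\xi(\gamma^*)$ differs from
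$$\frac12\sum_{i\ne j\in A}r_{ij}\big(\beta_i(t_j^*)-\beta_i(t^*_{j-1})\big)$$
by $\lesssim e^2$, and $|\Lambda(\beta+\xi)-\Lambda(\beta)|\lesssim e$. Taylor's formula for $f$ and (i) finish the proof.\CQFD

By Lemma \ref{lem:reg} and (R1), w.o.p.\ $L^t=\Lambda(\beta)$ and $L^{t+1}=\Lambda(\beta^r)$, where $\beta$ and $\beta^r$ are the increments on $[t,t+1]$. Given $\pi$, these are independent of $(\varphi,\psi)$. From here on, $i\ne j$ range over $\{1,\dots,m_0\}$. Lemmas \ref{lem:near} and \ref{lem:step} give
\begin{equation}\label{eq:expand}
\Big|\delta_t-\frac12\sum_{i\ne j}r_{ij}\,\ee[\Psi_{ij}\,|\,\pi]\Big|\lesssim m^{-1/3}\sum_{i\ne j}r_{ij}^2\ \pp(i,j\in\cN_g\,|\,\pi).
\end{equation}

\step{Decoupling one line}
The variable $r_{ij}$ is almost centered, but $\ee[\Psi_{ij}|\pi]$ depends on $\pi_j$ through the whole past. We show that this dependence is weak.

Let $\omega^{(j)}$ be $\omega^t$ with line $j$ replaced on $[0,t]$ by an independent Brownian motion $\widetilde B$. A superscript $(j)$ refers to this environment. For $d\ge0$, let
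$$S(d)=\{l\le m_0:\ 0<|l-j|\le5d+22\rho\},$$
and let $\alpha_j(d)$ be the norm of the projection of $v_{\pi_j}$ on the span of the $v_{\pi_l}$, $l\in S(d)$.

\begin{lemme}\label{lem:cavity}
W.o.p.\ in $\pi$,
$$
\Big|\ee\big[\Psi_{ij}-\Psi_{ij}^{(j)}\,\big|\,\pi\big]\Big|\lesssim m^{-1/3}\,
\ee\Big[\alpha_j\big(\mathrm{diam}\,\cN_{4g}^{(j)}\big)\,\ind_{\{i,j\in\cN_{4g}^{(j)}\}}\,\Big|\,\pi\Big].
$$
\end{lemme}

\pf All expectations are given $\pi$. Mark each interval $[s,s+1]$, $0\le s<t$, independently with probability $u$. Let line $j$ have the increments of $\widetilde B$ on marked intervals and those of $B_j$ on the others. This environment is $t$-admissible. Let $h(u)$ be the mean of $\Psi_{ij}$ in it. We must bound $h(1)-h(0)$. By the Margulis--Russo formula,
$$
h'(u)=\sum_{s<t}\ee\big[\Psi_{ij}^{1}-\Psi_{ij}^{0}\big],
$$
where version $1$ has $[s,s+1]$ marked and version $0$ has it unmarked.

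Fix $s$, and let the two versions agree outside $[s,s+1]$. We are free to choose their coupling inside. First fill $[s,s+1]$ with an auxiliary independent unmarked sample. Let $\cN^\circ$ be the resulting set $\cN_{2g}$, and let $d$ be its diameter. Whatever the coupling, (R3) gives w.o.p.
$$
A:=\cN_g^0\cup\cN_g^1\ \subset\ \cN^\circ\ \subset\ \cN^0_{3g}\cap\cN^1_{3g}.
$$
By Lemma \ref{lem:step}(i) we may assume that $i,j\in\cN^\circ$. Then $A\subset[j-d,j+d]$. By (R2), the geodesics to the points of $A$ satisfy \eqref{eq:reg} in both versions. There are two cases.

If $t-s>2d+9\rho$, none of these geodesics visits line $j$ during $[s,s+1]$. We give all other lines the same increments in the two versions. Then $\varphi^0=\varphi^1$ on $A$.

If $t-s\le2d+9\rho$, these geodesics stay in $S(d)\cup\{j\}$ during $[s,s+1]$. Choose a unit vector $v'$, orthogonal to the $v_{\pi_l}$ with $l\in S(d)$, such that $|v'-v_{\pi_j}|\le2\alpha_j(d)$. On $[s,s+1]$, version $0$ uses the lines $\langle v_{\pi_l},W\rangle$. Version $1$ keeps the lines in $S(d)$ and takes $\langle v',W\rangle$ as line $j$. It draws the remaining lines from their conditional law given those in $S(d)$, independently of line $j$. Both versions have the correct law. The weight of one of our geodesics differs between them by $\lesssim\alpha_j(d)$, and only if it visits line $j$ during $[s,s+1]$.

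In either version, let $U_s$ be the number of $a\in\cN_{3g}$ whose geodesic visits line $j$ during $[s,s+1]$. Let $H=\alpha_j(\mathrm{diam}\,\cN_{3g})\ind_{\{i,j\in\cN_{3g}\}}$. In both cases, Lemma \ref{lem:step}(ii) gives
$$
|\Psi_{ij}^1-\Psi_{ij}^0|\lesssim m^{-1/3}\big(H^0U_s^0+H^1U_s^1\big).
$$
Removing the conditioning on the mark costs a factor $1/(u(1-u))$, and puts all the terms in a single environment. There, $\sum_sU_s\le(8\rho+2)|\cN_{3g}|\lesssim1$ w.o.p. Hence
$$
|h'(u)|\lesssim\frac{m^{-1/3}}{u(1-u)}\,\ee[H].
$$
Finally, $\cN_{3g}\subset\cN_{4g}^{(j)}$ by (R3). Integrate over $[m^{-11},1-m^{-11}]$, and use $|h'|\le Cm$ on the rest of $[0,1]$.\CQFD

\step{Averaging over the order}
Put $\varepsilon=(\Xi/N)^{1/2}$ and $Q=\{j\}\cup\{m_0+1,\dots,m\}$, so that $|Q|\ge N/4$. Let $\mathcal G_j$ be generated by the $\pi_l$, $l\notin Q$. The law of $(\varphi^{(j)},\psi)$ given $\pi$ depends only on $\mathcal G_j$. Given $\mathcal G_j$, the letter $\pi_j$ is uniform among $|Q|$ letters. Consequently,
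\begin{equation}\label{eq:second}
\ee[r_{ij}^2\,|\,\mathcal G_j]\le4\kappa\varepsilon^2,\qquad
\ee[\alpha_j(d)^2\,|\,\mathcal G_j]\lesssim\min\big(1,(d+1)\varepsilon^2\big).
\end{equation}
For the second bound, note that the principal submatrices of $R$ of size at most $m/2$ are at least $\kappa I/2$. So $\alpha_j(d)^2\le(2/\kappa)\sum_{l\in S(d)}r_{lj}^2$ if $|S(d)|\le m/2$. If $|S(d)|>m/2$, the bound is trivial.

We also claim that, w.o.p.,
\begin{equation}\label{eq:first}
\big|\ee[G(\pi)\,r_{ij}\,|\,\mathcal G_j]\big|\lesssim\varepsilon N^{-1/3}.
\end{equation}
For $l\in Q$, let $\pi^l$ be $\pi$ with the letters in positions $j$ and $l$ exchanged. By Lemma \ref{lem:reg} and \eqref{eq:change}, $|G(\pi^l)-G(\pi)|\lesssim m^{-1/3}$ w.o.p. By exchangeability, the expectation in \eqref{eq:first} is that of $|Q|^{-1}\sum_{l\in Q}G(\pi^l)r_{il}$. By \eqref{eq:second}, replacing $G(\pi^l)$ by $G(\pi)$ costs $\lesssim\varepsilon m^{-1/3}$. Given $\pi_i$, the $r_{il}$ are sampled without replacement from numbers in $[-1,1]$, with mean $-1/(m-1)$ and mean square at most $4\Xi/m$. Bernstein's inequality gives, w.o.p.,
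$$\Big||Q|^{-1}\sum_{l\in Q}r_{il}\Big|\lesssim\sqrt\Xi/N=\varepsilon N^{-1/2}.$$
As $|G|\le2$, \eqref{eq:first} follows.

Multiply the expansion \eqref{eq:expand} by $G(\pi)$ and take expectations. In the remainder, use $\cN_g\subset\cN_{4g}^{(j)}$ and \eqref{eq:second}. In the linear term, replace $\Psi_{ij}$ by $\Psi^{(j)}_{ij}$, bounding the error by Lemma \ref{lem:cavity}, Cauchy--Schwarz and \eqref{eq:second}. Then apply \eqref{eq:first} and Lemma \ref{lem:step}(i). With $d_j=\mathrm{diam}\,\cN_{4g}^{(j)}$, these three contributions give
$$
|\ee[G\delta_t]|\lesssim m^{-1/3}\sum_{i\ne j}\ee\Big[\ind_{\{i,j\in\cN^{(j)}_{4g}\}}
\Big(\varepsilon^2+\varepsilon\min\big(1,\varepsilon\sqrt{d_j+1}\big)+\varepsilon N^{-1/3}\Big)\Big].
$$
By (R3), w.o.p.\ all the sets $\cN_{4g}^{(j)}$ lie in the single set $\cN_{5g}$ of $\omega^t$. By Lemma \ref{lem:near}, this set contains $\lesssim1$ pairs, and its diameter $d$ satisfies
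$$
\ee\big[\min(1,\varepsilon\sqrt{d+1})\big]\lesssim\sum_{T\le N^{2/3},\ T\ \mathrm{dyadic}}\varepsilon\sqrt T\cdot T^{-1/2}+N^{-1/3}\lesssim\varepsilon+N^{-1/3}.
$$
Therefore
\begin{equation}\label{eq:onestep}
|\ee[G\delta_t]|\lesssim m^{-1/3}\big(\Xi N^{-1}+\Xi^{1/2}N^{-5/6}\big).
\end{equation}

\step{Final bound}
By \eqref{eq:tele}, $\ee[G^2]=\sum_t\ee[G\delta_t]$. Use \eqref{eq:onestep} when $N\ge m^{1/6}$, and $\ee|\delta_t|\lesssim m^{-1/3}$ otherwise. Since $1/2\le\Xi\le m^{1/3}$,
$$
\ee[G^2]\lesssim m^{-1/3}\big(\Xi+\Xi^{1/2}m^{1/6}+m^{1/6}\big)\lesssim\Xi^{1/2}m^{-1/6}.
$$
This proves Theorem \ref{theo:gauss}.\CQFD

\section{Proof of Theorem \ref{theo:main}}\label{sec:words}

We compare the word with \eqref{eq:L}, uniformly in $\pi$. We use the Lindeberg method with a smoothed maximum, as in \cite{Ch,Su}. Identify the letter $\pi_j$ with $j$, and put $\Delta=\sigma n^{1/2}m^{-2/3}$. Note that $|Z(x,y)|\le2t_{mix}$, and hence $\sigma^2\le4t_{mix}$.

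\step{Combinatorics and centering}
For $x=(x_1,\dots,x_n)\in(\mathbb R^m)^n$ and a nondecreasing $\gamma:\{1,\dots,n\}\to\{1,\dots,m\}$, let $x(\gamma)=\sum_sx_s(\gamma_s)$. Then
$$
V_1^\pi(n,m)-n/m=\max_\gamma\xi(\gamma),\qquad\xi_s(j)=\ind_{\{X_s=j\}}-1/m.
$$
Continue the chain by one step. Since $Z-PZ=I-\Pi$,
$$
\xi_s=M_s+Z(X_s,\cdot)-Z(X_{s+1},\cdot),\qquad M_s=Z(X_{s+1},\cdot)-PZ(X_s,\cdot).
$$
The $M_s$ are martingale differences with entries bounded by $4t_{mix}$. Their covariance is
$$\frac1m\big(Z^tZ-(PZ)^tPZ\big)=\frac{\Sigma}m.$$
The other terms telescope along each of the at most $m$ constant stretches of $\gamma$. So replacing $\xi$ by $M$ changes the maximum by at most $4mt_{mix}=o(\Delta)$.

\step{Gaussian approximation}
Let $\Gamma_1,\dots,\Gamma_n$ be centered Gaussian vectors with covariance $\Sigma/m$, independent of each other and of the chain. Let $F$ and its first three derivatives be bounded by $1$. With $\vartheta=m(\log n)^2/\Delta$, set
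$$
\Phi(x)=F\Big(\frac1\Delta\Big[\frac1\vartheta\log\sum_\gamma e^{\vartheta x(\gamma)}-2\sigma\sqrt n\Big]\Big).
$$
There are at most $(n+1)^m$ paths, so the smoothed maximum is within $o(\Delta)$ of the maximum.

Let $\langle\cdot\rangle_x$ denote the average over $\gamma$ with weights proportional to $e^{\vartheta x(\gamma)}$, and let $\|c\|=\max_\gamma|c(\gamma)|$. The derivatives of the smoothed maximum are cumulants for this average, multiplied by powers of $\vartheta$. Since $\vartheta\Delta\ge1$,
\begin{equation}\label{eq:third}
|D^3\Phi(x)[a,a,c]|\le C\frac{\vartheta^2}\Delta\,\|c\|\,\langle a(\gamma)^2\rangle_x,\qquad
\langle a(\gamma)^2\rangle_{x+c}\le e^{2\vartheta\|c\|}\langle a(\gamma)^2\rangle_x.
\end{equation}

Fix $s$, and let $x=(M_1,\dots,M_{s-1},0,\Gamma_{s+1},\dots,\Gamma_n)$. Let $\hat x$ be $x$ with the $b=\lceil Ct_{mix}\log n\rceil$ entries before position $s$ set to zero (all of them if $s\le b$). Choose $C$ so that, given $\hat x$, the law of $(X_s,X_{s+1})$ is within $n^{-10}$ of the stationary one. We have $\|x-\hat x\|\le4bt_{mix}$, and $\vartheta bt_{mix}\to0$ by \eqref{eq:hyp}.

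Let $a$ be $M_s$ or $\Gamma_s$, placed in position $s$. By Taylor's formula and \eqref{eq:third},
$$
\ee\Big|\Phi(x+a)-\Phi(x)-D\Phi(x)[a]-\tfrac12D^2\Phi(\hat x)[a,a]\Big|
\le C\frac{\vartheta^2}\Delta\,bt_{mix}\,\frac{\sigma^2}m+O(n^{-5}).
$$
In the Gaussian case, we used that $\|a\|\le Cbt_{mix}$ outside an event whose contribution is negligible. The linear term has mean zero for both choices of $a$. The means of the two quadratic terms differ by $O(n^{-5})$. Summing over $s$,
$$
|\ee\Phi(M)-\ee\Phi(\Gamma)|\le C\,\frac{m^3t_{mix}^2(\log n)^5}{\sigma\sqrt n}+o(1)\longrightarrow0.
$$

\step{Final bound}
Embed the $\Gamma_s$ as the unit increments of a Brownian motion. Allowing non-integer jump times changes $\max_\gamma\Gamma(\gamma)$ by $O(\sigma\sqrt{m\log n})=o(\Delta)$ in mean. By scaling, the resulting maximum has the law of $\sigma\sqrt n\,L(R,\pi)/m$. Thus, uniformly in $\pi$,
\begin{equation}\label{eq:transfer}
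\ee\Big[F\Big(\frac{V_1^\pi(n,m)-n/m-2\sigma\sqrt n}\Delta\Big)\Big]
=\ee\Big[F\Big(\frac{L(R,\pi)-2m}{m^{1/3}}\Big)\Big]+o(1).
\end{equation}
Take $C_0=2C+1$, with $C$ from Theorem \ref{theo:gauss}. For a uniform $\pi$, the right-hand side of \eqref{eq:transfer} then tends in probability to $\int F\,dF_{TW}$. A diagonal argument over a countable convergence-determining family of functions $F$ gives the required sets of orders.\CQFD

\section{Concluding remarks}\label{sec:remarks}

Some orders must be excluded in Theorem \ref{theo:main}. Group the letters into pairs, let $\Pi_1$ be the averaging operator within pairs, and take $P=(1-p)\Pi_1+p\Pi$ with $p=1/100$. This is a random walk on a group, and $\Xi$ and $t_{mix}$ are bounded. One computes
$$
\Sigma=(I-\Pi)+\frac{2(1-p)}p(\Pi_1-\Pi),\qquad\sigma^2\to1/p.
$$
Up to a common motion, each line is asymptotically $\sqrt p$ times a motion of its own, plus $\sqrt{1-p}$ times a motion shared with its partner. If partners are adjacent in $\pi$, maximizing the two parts separately gives
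$$
\ee[L(R,\pi)]\le\big(2\sqrt p+\sqrt{2(1-p)}+o(1)\big)m<1.7\,m.
$$
By Gaussian concentration and \eqref{eq:transfer}, the normalized length then tends to $-\infty$.

We expect the exponent $1/3$ in \eqref{eq:hyp} to be optimal for the centering used here. The quadratic terms that we bounded should shift $L(R,\pi)$ by an amount comparable to $\sum_yR(x,y)^2$, against fluctuations of size $m^{1/3}$. The three-dimensional torus would then be critical, with a shifted Tracy--Widom limit. We have not proved this.

In two respects we obtain less than \cite{BH} does for independent letters. First, for chains with polylogarithmic mixing time, \eqref{eq:hyp} allows $m$ up to about $n^{1/6}$ rather than $n^{3/10}$. This loss comes only from Section \ref{sec:words}. Second, we treat only the first row of the diagram. The joint law of the first few rows would require versions of Lemmas \ref{lem:reg}--\ref{lem:cavity} for several disjoint paths.

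\end{document}
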